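\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{strategy}{Strategy}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Combinatorial classes: a short proof]
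{A short proof that combinatorial classes are tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igusa and Mondello proved that the cycles of ribbon graphs with prescribed
odd valences are Poincar\'e dual to polynomials in the $\kappa$ classes.
We give a short proof of Mondello's explicit form of this theorem,
including marked vertices, rational tails and, for one nontrivalent vertex,
the boundary terms. We multiply by one $\psi$ class at a time, so only the
contraction of two edges has to be examined. The coefficients then come
from Lagrange inversion.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{History}
Fix a genus $g$ and a nonempty finite set $P$ with $2g-2+|P|>0$. Strebel
differentials divide the moduli space $\M_{g,P}$ into cells indexed by
ribbon graphs. Given $m_*=(m_1,m_2,\dots)$, the graphs that have $m_i$
vertices of valence $2i+3$, and are otherwise trivalent, form a locally
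finite cycle $W_{m_*}$. Witten and Kontsevich \cite{K1} predicted that its
Poincar\'e dual is a polynomial in the $\kappa$ classes. Penner \cite{P}
treated a single five-valent vertex. Arbarello and Cornalba \cite{AC} used
a theorem on matrix integrals \cite{DIZ} to find the polynomials in low
codimension, and conjectured their leading term.

We know of two proofs of the general statement. Mondello \cite{M1} (see
also \cite{M2}) replaces each special vertex by a small hole, and
integrates a product of Kontsevich's forms along the fibers of a map that
shrinks these holes. This requires duality on singular compactifications
and an enumeration of clusters of holes. Igusa \cite{I1,I2} builds cocycles
for the $\kappa$ classes out of cyclically ordered sets, and evaluates
their cup products on products of associahedra. In his approach the
recursion for the coefficients rests on a study of increasing trees,
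carried out with Kleber \cite{IK}. Bertola and Korotkin \cite{BK} later
reproved the case of codimension two, using tau functions to produce
sections of circle bundles.

\subsection{Contents of the paper}
We give a new proof of the two theorems of \cite{M1}. Throughout,
\[
A_r=2^{r+1}(2r+1)!!,\qquad\text{so that}\qquad
A_0=2,\quad A_r=2(2r+1)A_{r-1}.
\]
Let $W^q_k$ be the cycle of graphs in which an extra point $q$ sits at a
vertex of odd valence $k$, all other vertices being trivalent.

\begin{thmone}[without boundary terms]
For $r\geq0$ we have $W^q_{2r+3}=A_r\psi_q^{r+1}$ on $\M_{g,P\cup\{q\}}$.
\end{thmone}

Now take a finite set $Q$ of extra points and a map $\rho:Q\to\Z_{\geq0}$.
For a nonempty subset $\mu\subset Q$ and a partition $M$ of $Q$ put
\[
\rho_\mu=\sum_{u\in\mu}\rho(u),\qquad
c_\mu=\frac{(2\rho_\mu+2|\mu|-1)!!}{(2\rho_\mu+1)!!},\qquad
c_M=\prod_{\mu\in M}c_\mu .
\]
Let $W_{M,\rho}$ be the cycle of graphs in which the blocks $\mu\in M$ sit
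at distinct vertices of valences $2\rho_\mu+3$, all other vertices being
trivalent. It defines a class $W^{rt}_{M,\rho}$ on the space of
$(P\cup Q)$-pointed stable curves lying over $\M_{g,P}$.

\begin{thmtwo}
On that space,
\[
\prod_{u\in Q}A_{\rho(u)}\psi_u^{\rho(u)+1}=\sum_M c_M\,W^{rt}_{M,\rho}.
\]
\end{thmtwo}

Forgetting $Q$ gives a triangular system for the classes $W_{m_*}$. This
proves the conjectures of Witten--Kontsevich and Arbarello--Cornalba.

Both earlier proofs evaluate a class of high degree in one step. We only
multiply by a class of degree two, the cotangent class $K_q$ at a
distinguished vertex. Let an odd polynomial $f(x)$ record the weights of
that vertex, and let an odd polynomial $y(x)$ record the weights of the
other vertices. Write $\la f\ra$ for the weighted sum of cells, and put
$\dot f=x\,df/dx$. The main step is the formula
\[
2K_q\cdot\la\dot f\ra=\la fy\dot y\ra ,
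\]
whose proof comes down to two alternating sums of $1$'s. With $y=x$ it says
$2k\,\psi_qW_k^q=W_{k+2}^q$, which gives Theorem 1. With $f$ an odd power
of $y$ it gives Theorem 2 in the same way. There is no integral to compute
and no family of graphs or trees to enumerate, and for Theorem 2 only
graphs of smooth curves occur.

Several ingredients are borrowed. The weighted cycles are Kontsevich's
cycles for one-dimensional $A_\infty$-algebras \cite{K2}, and the
cancellation in Lemma \ref{lem:cycle} is the usual one (see \cite{I2}). The
vector fields of Section \ref{sec:classes} are the Hamiltonian fields of
the edge lengths for the form introduced in \cite{K1}. Igusa \cite{I1}
already describes the tangent circle at a vertex by a cyclic set, and
weights a $k$-valent vertex by $k-2$. The two-step computation in
Proposition \ref{prop:main} is modeled on Connes' periodicity operator
\cite[Chapter 2]{Lod}.

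\subsection{Plan of the paper}
Sections \ref{sec:moduli} and \ref{sec:cells} collect what we need about
tautological classes and the cell decomposition. Section \ref{sec:classes}
defines the cycles and fixes their signs. The multiplication formula is
proved in Section \ref{sec:circle}. Section \ref{sec:one} extends it to
nodal curves and proves the full Theorem 1. Section \ref{sec:many} proves
Theorem 2 and does not depend on Section \ref{sec:one}.

\section{Moduli spaces and tautological classes}\label{sec:moduli}

Coefficients are rational and chains are locally finite. On a complex
orbifold we identify Borel--Moore homology with cohomology. The homology of
a compact moduli space relative to a closed subvariety, which is used in
\cite{M1}, is the Borel--Moore homology of the complement. We therefore
state all results as identities on open sets.

Let $\pi:\Mbar_{g,P\cup\{q\}}\to\Mbar_{g,P}$ be the universal curve, with
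sections $\delta_{pq}$. Then $\psi_q=c_1(\omega_\pi(P))$ and
$\kappa_r=\pi_*\psi_q^{r+1}$, and in the Chow ring
\begin{equation}\label{eq:comparison}
\psi_p=\pi^*\psi_p+\delta_{pq},\qquad \psi_q\,\delta_{pq}=0 .
\end{equation}
Put $\Psi_Q=\prod_{u\in Q}\psi_u^{\rho(u)+1}$ on $\Mbar_{g,P\cup Q}$. If
$Q=Q'\sqcup Q''$ and $\pi_{Q''}$ forgets $Q''$, Faber's formula reads
\begin{equation}\label{eq:faber}
(\pi_{Q''})_*\Psi_Q=\Psi_{Q'}\sum_{\sigma\in\mathfrak S_{Q''}}\kappa_\sigma,
\qquad \kappa_\sigma=\prod_{\text{orbits $\mu$ of $\sigma$}}\kappa_{\rho_\mu}.
\end{equation}
These facts can be found in \cite[\S1]{AC}.

Let $\Cc^Q$ be the fiber power, indexed by $Q$, of the universal compact
curve over $\M_{g,P}$. It carries the diagonals $\Delta_{uu'}$ and the
classes $K_u$, where $K_u$ is $c_1(\omega_\pi(P))$ on the factor $u$. Let
$\Cc[Q]$ be the preimage of $\M_{g,P}$ in $\Mbar_{g,P\cup Q}$. Contracting
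rational tails gives a proper birational map $\beta:\Cc[Q]\to\Cc^Q$. Every
map that forgets a new point $q\notin Q$ will be called $\pi$.

\begin{lemma}\label{lem:psi}
If $\rho(q)=r$, then on $\Cc[Q\cup\{q\}]$
\[
\Psi_{Q\cup\{q\}}=\pi^*\Psi_Q\cdot
\beta^*\Big(K_q^{\,r}\big(K_q+\sum_{u\in Q}\Delta_{uq}\big)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comparison} the left side is $\pi^*\Psi_Q\cdot\psi_q^{r+1}$.
Over $\M_{g,P\cup Q}$ we have $\psi_q=K_q+\sum\Delta_{uq}$ and
$\psi_q\Delta_{uq}=0$, hence $\psi_q^{r+1}=K_q^r(K_q+\sum\Delta_{uq})$. So
these two Chow classes differ by a cycle whose components lie over boundary
divisors of $\Cc[Q]$, and it suffices to show that $\Psi_Q$ vanishes on
each such divisor. The divisor has a rational tail with $m$ marked points,
at least $m-1$ of which are in $Q$. Their $\psi$ classes come from
$\Mbar_{0,m+1}$, which has dimension $m-2$, so their product is zero.
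\end{proof}

\section{Combinatorial description}\label{sec:cells}

\subsection{Strebel differentials}
Call an irreducible component of a stable curve \emph{marked} if it meets
$P$. Let $U\subset\Mbar_{g,P}$ be the open set where each connected
component of the union of the unmarked components is a smooth rational
curve meeting the rest in three points. Fix perimeters $l\in\R_{>0}^P$. We
use the following theorem. For smooth curves see \cite{S,H} or
\cite[Chapter XVIII]{ACG}. For stable curves, which are needed only in
Section \ref{sec:one}, see \cite{K1,Loo} and \cite[\S\S3--4]{Z}.

\begin{theorem}\label{th:strebel}
\textup{(i)} A stable $P$-pointed curve $C$ has a unique section $\phi$ of
$\omega_C(P)^{\otimes2}$ with the following properties. It vanishes at the
nodes and on the unmarked components. Its closed horizontal trajectories
around $p\in P$ have length $l_p$ and sweep out a disk in the smooth locus,
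the \emph{hole} $p$. The holes are dense in the marked components. This
section depends continuously on $C$.

\textup{(ii)} The complement of the holes in the normalized marked
components is a metric ribbon graph. Its vertices are the branches of nodes
and the zeros of $\phi$ at smooth points, where a zero of order $k-2$ has
valence $k$. Recording this graph and the way its branches are joined
identifies $U$ homeomorphically with an open union of cells in the complex
of stable ribbon graphs. The cell of $G$ is the polytope of edge lengths
with perimeters $l$, modulo $\Aut G$. The cells of $\M_{g,P}$ are those of
the connected graphs of genus $g$ with holes $P$, no nodes, and all
valences at least $3$.

\textup{(iii)} Let $G$ be the graph of a smooth curve. The face on which
only the edge $e$ has length zero is the cell of $G/e$. If $e$ is not a
loop, $G/e$ is obtained by merging its ends. If $e$ is a loop, its vertex
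splits into the two branches of a node, one for each side of $e$.
\end{theorem}

A \emph{corner} is the sector between two consecutive half-edges at a
vertex. Each corner contains one vertical trajectory issuing from the
vertex, its \emph{ray}, which runs through a hole to a point of $P$. The
flat coordinates on the holes are primitives of $\sqrt\phi$, so they vary
continuously with $\phi$. Hence vertices and rays move continuously over a
closed cell, as long as they stay off the unmarked components.

The classes we study do not depend on $l$ \cite{K1}. We choose $l$ so that
no nontrivial sum $\sum a_pl_p$ with $a_p\in\{0,\pm1\}$ vanishes. Then, for
every nonempty cell, the perimeters are independent linear functions of the
edge lengths. Indeed, the coefficients of a linear relation are opposite on
the two sides of every edge, so their signs would also give a relation. It
follows that exactly one edge vanishes on each facet, and that if the cell
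of $G/e$ is nonempty, then it is a facet of the cell of $G$.

\subsection{Labeled graphs}
Let $X^Q\subset\Cc^Q$ be the closed set where all points of $Q$ are zeros
of $\phi$. Its cells are indexed by \emph{labeled graphs}, that is, graphs
with a map from $Q$ to the set of vertices. A vertex has \emph{type}
$(k,\mu)$ if it has valence $k$ and carries the set of labels
$\mu\subset Q$, which may be empty. When two vertices merge, so do their
sets of labels.

Sums over graphs run over isomorphism classes and always include the factor
$1/|\Aut G|$, which we do not write. With this convention the coefficient
of $G'$ in a boundary is a sum over the \emph{expansions} of $G'$, meaning
the graphs $G$ with an edge $e$ and an identification $G/e=G'$. Picture a
vertex as a polygon whose sides are its half-edges and whose vertices are
its corners. An expansion of that vertex is then a diagonal of the polygon,
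together with a distribution of the labels between the two pieces. A node
is expanded into a loop by choosing one corner on each branch.

\section{Combinatorial classes}\label{sec:classes}

\subsection{Orientations}
List the sides $e_1,e_2,\dots$ of each hole in the direction that keeps the
hole on the left, and use the same letters for their lengths. Kontsevich's
form is
\[
\Omega=\sum_{\text{holes}}\ \sum_{i<j}de_i\wedge de_j .
\]
It is compatible with restriction to faces and represents
$\sum l_p^2\psi_p$ \cite{K1}.

For a moment give the two sides of each edge independent lengths, keeping
the perimeters fixed. Sliding a corner forward along the boundary of its
hole lengthens the incoming side $e_i$ and shortens the outgoing side
$e_{i+1}$. The contraction of $\Omega$ with this vector is $de_i+de_{i+1}$.

At a vertex of valence $k$ we always number the half-edges and corners
\[
h_0,\ s_0,\ h_1,\ s_1,\ \dots,\ h_{k-1},\ s_{k-1}
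\]
counterclockwise, with indices modulo $k$. The boundary of a hole enters
$s_i$ along $h_{i+1}$ and leaves along $h_i$. Let $\xi_{s_0}$ be the vector
that slides $s_i$ with speed $(-1)^i$, for $0\leq i<k$. For $i\neq0$ it
changes both sides of $h_i$ at the rate $(-1)^{i-1}$. It changes the
outgoing side of $h_0$ at the rate $-1$ and the incoming side at the rate
$(-1)^{k-1}$. On the cell,
\[
\iota_{\xi_{s_0}}\Omega=\sum_{i=0}^{k-1}(-1)^i(dh_i+dh_{i+1})
=\big(1-(-1)^k\big)\,dh_0 .
\]
If $k$ is even, $\xi_{s_0}$ is therefore tangent to the cell, and
$\xi_{s_1}=-\xi_{s_0}$. Suppose instead that both ends of an edge $e$ have
odd valence, and let $s,s'$ be the corners that follow its two halves. Each
side of $e$ is outgoing at one end and incoming at the other. So
$\xi_e=\xi_s+\xi_{s'}$ is tangent to the cell, and
\begin{equation}\label{eq:ham}
\iota_{\xi_e}\Omega=4\,de .
\end{equation}

Call a graph \emph{odd} if all its valences are odd. By \eqref{eq:ham},
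$\Omega$ is symplectic on the cell of an odd graph $G$. We write $[G]$ for
this cell with the symplectic orientation, as in \cite{K1,M1}.

Let $G$ be an odd graph without nodes. A facet $G'=G/e$ has exactly one
even vertex. Let $s$ be a corner of that vertex into which a side of $e$
has collapsed. If $e$ is not a loop, $s$ is an end of the corresponding
diagonal, and $\xi_e=\xi_s$ on the facet. If $e$ is a loop, the two
summands of $\xi_e$ agree on the even branch and cancel on the odd one, so
$\xi_e=2\xi_s$. In both cases \eqref{eq:ham} shows that $\xi_s$ spans the
kernel of $\Omega$ on the facet. For any corner $s_i$ of the even vertex,
let $[G',s_i]$ be the cell of $G'$ oriented by $\xi_{s_i}$ followed by a
symplectic basis of a complement. Thus
\begin{equation}\label{eq:flip}
[G',s_{i+1}]=-[G',s_i].
\end{equation}

\begin{lemma}\label{lem:signs}
\textup{(a)} With $G$, $e$, $s$ as above, $[G]$ induces the orientation
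$[G/e,s]$ on its facet.

\textup{(b)} Let $e'$ be the edge containing the half-edge $h_0$ at the
even vertex of $G'$. If $G'/e'$ is odd, then $[G',s_0]$ induces the
orientation $[G'/e']$ on that facet.
\end{lemma}

\begin{proof}
Boundaries are oriented by placing an outward vector first. In (a), an
outward vector $v$ satisfies $\Omega(v,\xi_e)=-4\,de(v)>0$. In (b),
$\xi_{s_0}$ is itself an outward vector, because it shortens $h_i$ for all
even $i$. This includes the case of a loop, whose second half has even
index since the two branches are odd.
\end{proof}

\subsection{The cycles}

\begin{lemma}\label{lem:cycle}
Let $w$ be a function on odd labeled graphs without nodes that depends only
on the types of the vertices. Then $\sum_Gw(G)[G]$ is a cycle, also when
the nodal facets are included.
\end{lemma}

\begin{proof}
Consider the odd expansions of a facet $G'$. Rotate the diagonal by one
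step or, for a node, move to the next corner of the even branch. This
permutes the expansions and preserves $w$. By Lemma \ref{lem:signs}(a) and
\eqref{eq:flip} it reverses the induced orientation.
\end{proof}

In particular the chains $W_{m_*}$, $W_k^q$ and $W_{M,\rho}$ of the
Introduction are cycles, the last one in $X^Q\subset\Cc^Q$. The trivalent
cells add up to the fundamental class of $\M_{g,P}$ with its complex
orientation \cite{K1}. (The sign is forced, since the symplectic volume is
positive and $\sum l_p^2\psi_p$ is nef.) We put
\[
W^{rt}_{M,\rho}=\beta^*W_{M,\rho}\in H^*(\Cc[Q]).
\]
This is the class with rational tails of \cite[\S\S7--8]{M1}, which is
likewise obtained by dualizing on the fiber power and pulling back.

We treat all these cycles at once. Let $R=\Q[\e_u:u\in Q]/(\e_u^2:u\in Q)$
and $\e_\mu=\prod_{u\in\mu}\e_u$. For $f\in R[x]$ let $f_{k,\mu}$ be the
coefficient of $\e_\mu x^k$. We use two kinds of derivations of $R[x]$:
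\[
\dot f=x\,\frac{df}{dx},\qquad
D_uf=\text{the sum of the terms of $f$ that contain $\e_u$}.
\]
Fix a polynomial $y\in R[x]$ that is odd in $x$. Give a vertex of type
$(k,\mu)$ the weight $y_{k-2,\mu}$. Let $w(G)$ be the product of the
weights of the vertices of $G$, and put
\[
Z(y)=\sum_Gw(G)[G]\qquad\text{in }X^Q .
\]
Next add a point $q\notin Q$. Call its vertex \emph{special} and the others
\emph{ordinary}; types continue to record only the labels in $Q$. For
$f\in x^3R[x]$ define $w_f(G)$ in the same way as $w(G)$, except that a
special vertex of type $(k,\mu)$ has weight $f_{k,\mu}$. For odd $f$ put
\[
\la f\ra=\sum_Gw_f(G)[G]\qquad\text{in }X^{Q\cup\{q\}} .
\]
These chains are cycles by Lemma \ref{lem:cycle}. If they have components
of several dimensions, the arguments below apply to each separately.

\section{The Strebel section and the circle of corners}\label{sec:circle}

\begin{lemma}\label{lem:zeros}
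On $\Cc^{Q\cup\{q\}}$ we have
\[
2K_q\cdot\pi^*Z(y)=\la x^2\dot y\ra,\qquad
\Delta_{uq}\cdot\pi^*Z(y)=\la x^2D_uy\ra .
\]
\end{lemma}

\begin{proof}
The value of $\phi$ at $q$ is a continuous section of a line bundle with
Chern class $2K_q$. On the support of $\pi^*Z(y)$ its zero set is a
subcomplex of $X^{Q\cup\{q\}}$ of codimension two. The product is therefore
the sum of the top cells of this subcomplex, each with its weight $w$ times
the order of vanishing of $\phi$ along the fiber. At a vertex of type
$(k,\mu)$ this order is $k-2$, and $(k-2)y_{k-2,\mu}=(x^2\dot y)_{k,\mu}$.

The divisor $\Delta_{uq}$ is a section of $\pi$. So the second product is
$Z(y)$ with $q$ placed at the vertex that carries $u$.
\end{proof}

Let $\varpi:S\to X^{Q\cup\{q\}}$ be the circle bundle of tangent directions
at $q$. Its Euler class is $-K_q$. We divide $S$ into cells as follows.

Give $C\setminus P$ its complete hyperbolic metric. The ray of a corner
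$s_i$ at $q$ is homotopic to a unique geodesic from $q$ to a cusp. Denote
the initial direction of this geodesic by $s_i$ as well. In the universal
cover the rays from a lift of $q$ meet only at their origin. No two of them
end at the same point at infinity, for they would enclose a finite part of
the lifted graph, which has neither cycles nor univalent vertices. So the
directions $s_i$ are distinct and occur in the same cyclic order as the
corners. They cut the fiber into counterclockwise arcs $I_i$, one for each
half-edge $h_i$, with
\[
\pa I_i=s_i-s_{i-1}.
\]

The endpoint of a lifted ray is the fixed point of the parabolic holonomy
of a loop that follows the ray, circles the cusp and returns. Hence $s_i$
is a continuous section over the whole closed cell. On a face it is the
direction of the corresponding corner of the contracted graph. This gives a
cell decomposition of $S$. Over a cell $\sigma$ lie the cells
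$s_i\times\sigma$ and $I_i\times\sigma$, and we write
$S^1\times\sigma=\sum_iI_i\times\sigma$.

We use the Gysin sequence in the following form. For chains $\tilde z$ on
$S$ and $z'$ on the base,
\begin{equation}\label{eq:gysin}
\pa\tilde z=S^1\times z'\quad\Longrightarrow\quad
K_q\cdot\varpi_*\tilde z=z' .
\end{equation}
Indeed, $z'$ is then a cycle, and $\tilde z-D^2\times z'$ is a cycle in the
disk bundle which is homologous to $\varpi_*\tilde z$. Its cap product with
the Thom class is $-z'$.

\begin{proposition}\label{prop:main}
For every odd $f\in x^3R[x]$,
\[
2K_q\cdot\la\dot f\ra=\la fy\dot y\ra .
\]
\end{proposition}

\begin{proof}
Consider the chains
\[
\alpha=\sum_Gw_f(G)\sum_is_i\times[G],\qquad
\gamma=\sum_{G'}w_{fy}(G')\sum_iI_i\times[G',s_i]
\]
on $S$. The polynomial $fy$ is even, so in $\gamma$ the special vertex is
the only even vertex. We have $\varpi_*\alpha=\la\dot f\ra$ and
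$\varpi_*\gamma=0$. By \eqref{eq:gysin} it suffices to prove that
$\pa(2\alpha-\gamma)=S^1\times\la fy\dot y\ra$.

\smallskip
\emph{The first contraction.} In $\pa\alpha$, the terms in which two
ordinary vertices merge cancel as in Lemma \ref{lem:cycle}. Now let $G'$ be
a facet whose even vertex is special, of type $(m,\mu)$. Consider its
expansions into a special vertex of type $(k,\mu_1)$ and an ordinary vertex
of type $(j,\mu_2)$, where $k$ and $j$ are odd, $k+j-2=m$ and
$\mu_1\sqcup\mu_2=\mu$. There is one for each $i$ modulo $m$, in which the
special vertex receives the corners $s_i,\dots,s_{i+k-1}$. By Lemma
\ref{lem:signs}(a) and \eqref{eq:flip} they contribute
\[
\sum_i\sum_{t=0}^{k-1}s_{i+t}\times[G',s_i]
=\Big(\sum_{t=0}^{k-1}(-1)^t\Big)\sum_is_i\times[G',s_i]
=\sum_is_i\times[G',s_i].
\]
The weights $f_{k,\mu_1}y_{j-2,\mu_2}$ add up to $(fy)_{m,\mu}$. Hence
\begin{equation}\label{eq:first}
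\pa\alpha=\sum_{G'}w_{fy}(G')\sum_is_i\times[G',s_i].
\end{equation}
By \eqref{eq:flip} again,
$\sum_i(s_i-s_{i-1})\times[G',s_i]=2\sum_is_i\times[G',s_i]$. So the ends
of the arcs in $\gamma$ cancel $2\pa\alpha$, and what remains is
\begin{equation}\label{eq:second}
\pa(2\alpha-\gamma)=
\sum_{G'}w_{fy}(G')\Big(\sum_i(-1)^iI_i\Big)\times\pa[G',s_0].
\end{equation}

\smallskip
\emph{The second contraction.} The part of \eqref{eq:second} lying over a
facet $G''$ is the product of a $1$-chain in the fiber with the cell of
$G''$. This $1$-chain is closed, because \eqref{eq:second} is a boundary.

If $G''$ arises by merging two ordinary vertices, the special vertex is
unchanged and the $1$-chain is a multiple of $\sum(-1)^iI_i$. This sum is
not closed, so the multiple is zero.

Otherwise $G''$ is odd. Let its special vertex have type $(n,\mu)$.
Consider its $n$ expansions into a special vertex of type $(m,\mu_1)$, with
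$m$ even, and an ordinary vertex of type $(j,\mu_2)$. In each of them,
number the half-edges at the special vertex so that $h_0$ belongs to the
new edge. By Lemma \ref{lem:signs}(b) the induced orientation is $[G'']$.
The arc $I_0$ spreads over $j-1$ arcs of $G''$, and each of
$I_1,\dots,I_{m-1}$ remains a single arc. So $\sum(-1)^iI_i$ becomes a
combination of the $n$ arcs of $G''$ whose coefficients add up to
\[
(j-1)+\sum_{i=1}^{m-1}(-1)^i=j-2 .
\]
The $n$ expansions are the rotations of any one of them, so together they
give $(j-2)\,S^1\times[G'']$. Finally, the numbers
$(fy)_{m,\mu_1}\,(j-2)\,y_{j-2,\mu_2}$ add up to $(fy\dot y)_{n,\mu}$.
\end{proof}

\section{Classes with one nontrivalent vertex}\label{sec:one}

Take $Q=\emptyset$ and $y=x$, so that $K_q=\psi_q$ and $\la x^k\ra=W_k^q$.
Lemma \ref{lem:zeros} and Proposition \ref{prop:main} say that
$2\psi_q=W^q_3$ and $2k\,\psi_qW^q_k=W^q_{k+2}$. This proves Theorem 1 as
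stated in the Introduction. We now add the boundary terms.

Let $V\subset\Mbar_{g,P\cup\{q\}}$ be the universal curve over $U$ with the
unmarked components removed. Let $U^+\subset U$ be the set of curves with
no unmarked component. Write $\Wbar^q_k$ for the closure of $W_k^q$ in $V$.
For odd $a,b$ let $\Nbar^q_{a,b}$ be the sum of the closed cells $[G]$ in
$V$ for which $q$ is the only node, its branches have valences $a$ and $b$,
and all other vertices are trivalent. (On the corresponding stable curve,
$q$ lies on a rational bridge.) We drop the superscript for the images of
these chains in $U^+$.

\begin{thmone}
For $r\geq0$ we have, on $V$,
\[
\Wbar^q_{2r+3}+\sum_{\substack{0\leq i\leq j\\ i+j=r-1}}
(2i+1)(2j+1)\,\Nbar^q_{2i+1,2j+1}=A_r\,\psi_q^{r+1}.
\]
For $r\geq1$ we have, on $U^+$,
\[
\Wbar_{2r+3}+\sum_{\substack{0\leq i\leq j\\ i+j=r-1}}
(2i+1)(2j+1)\,\Nbar_{2i+1,2j+1}=A_r\,\kappa_r .
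\]
\end{thmone}

\begin{remark}
The sets $V$ and $U^+$ contain the complements of the closed sets called
$\Sigma^q_{g,P}$ and $\pi_q(\Sigma^q_{g,P})$ in \cite{M1}, so the
identities stated there follow by restriction. We write $i\leq j$ to make
explicit that each nodal locus is counted once, as in the proof in
\cite{M1}. That paper also allows $r=-1$. In that case the identity only
says that the top cells, for perimeter zero at $q$, add up to the
fundamental class, which is the normalization recalled after Lemma
\ref{lem:cycle}.
\end{remark}

\begin{strategy}
We repeat Section \ref{sec:circle}, now allowing loops to shrink. When $q$
reaches a node, the two branches take the place of the corners.
\end{strategy}

\begin{proof}[Proof of Theorem 1]
Let $X\subset V$ be the zero set of $\phi$, and let $N\subset X$ be the
locus where $q$ is a node. The circle bundle $S$ of $\omega_\pi(P)^{-1}$ is
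defined on all of $X$. The hyperbolic metric is continuous on the universal
curve away from $P$ and the nodes \cite{W}, so the construction of the
sections $s_i$ applies unchanged on $X\setminus N$. We first adjust them
near $N$.

Near $N$, but not on it, $q$ lies in a neck $\{zw=t\}$; for $t=0$ we take
the punctured branch that contains $q$. The corresponding covering of the
hyperbolic surface is a round annulus or a punctured disk. It contains the
neck, and its radii are geodesics. Let $\nu_+$ and $\nu_-=-\nu_+$ be the
two radial directions at $q$. They extend continuously to $N$, as the
directions of $z\pa_z$ and $w\pa_w=-z\pa_z$. To see this, rescale the neck
and the covering so that $q$ has coordinate $1$ in both. As $q$ approaches
$N$, the inclusions form a normal family, and every limit is an injective
holomorphic map $\C^*\to\C^*$ of degree one fixing $1$, hence the identity.

The geodesic of a corner tends to one of the two ends of the covering. The
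directions leading to these ends form two disjoint arcs about $\nu_+$ and
$\nu_-$. So $s_i=\exp(\sqrt{-1}\,\theta_i)\,\nu_\pm$ with $|\theta_i|<\pi$,
where the sign is that of the end. Suppose that within a cell the corner
converges to a corner on the branch $+$ of the node. The limiting ray does
not meet the node again, so nearby rays move to the side $+$ of the neck
and do not cross its middle afterwards. Their sign is therefore $+$.

Choose a continuous function $\chi:X\to[0,1]$ that vanishes exactly on $N$
and equals $1$ outside a small neighborhood of $N$. Replace each $\theta_i$
by $\chi\theta_i$. This preserves the cyclic order. The sections and arcs
now extend continuously to closed cells, each corner tending to the
direction $\nu_\pm$ of its branch. Over $N$ we cut the fibers at $\nu_\pm$
into two half-circles. This extends the cell decomposition of $S$ to $X$.

The proof of Lemma \ref{lem:zeros} gives $2\psi_q=\Wbar_3^q$ on $V$, since
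all top cells of $X$ belong to smooth curves. Now follow the proof of
Proposition \ref{prop:main} with $f=x^k$. The only new facets come from
loops. A loop with two adjacent halves bounds a hole and cannot shrink. So
a shrinking loop is based at $q$, and it produces a node with branches of
valences $a,b\geq1$. Such a facet has $ab$ expansions.

In $\pa\alpha$ we have $a+b=k-2$. All expansions carry the same $0$-chain
$(a+1)\nu_++(b+1)\nu_-$, so they cancel as in Lemma \ref{lem:cycle}. Thus
\eqref{eq:first} and \eqref{eq:second} remain true.

In \eqref{eq:second} we have $a+b=k-1$. Let $h_0$ and $h_{a+1}$ be the
halves of the loop. The arcs $I_0$ and $I_{a+1}$ become the two
half-circles $J$ and $J'$, and the other arcs collapse. So $\sum(-1)^iI_i$
becomes $J+(-1)^{a+1}J'$. For even $a$ this is not closed, and as before
the total contribution is zero. For odd $a$ it is $S^1$, and the induced
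orientation is positive by Lemma \ref{lem:signs}(b). Therefore
\[
2k\,\psi_q\cdot\Wbar^q_k=\Wbar^q_{k+2}
+\sum_{\substack{a\leq b\ \mathrm{odd}\\ a+b=k-1}}ab\,\Nbar^q_{a,b}.
\]
The right side and $\Wbar^q_{k+2}$ are cycles, hence so is the last sum. It
is supported on $N$, where the residue trivializes $\omega_\pi^{\otimes2}$,
so its product with $\psi_q$ is zero. The first identity now follows by
induction on $r$. Over $U^+$ the set $V$ is the whole universal curve, and
pushing forward gives the second.
\end{proof}

\begin{example}
For $r=1$ the cycle $\Nbar_{1,1}$ is the boundary divisor $\delta$, and we
recover the relation $\Wbar_5+\delta=12\kappa_1$ of \cite{P,AC}. It holds
on all of $U$, because $U\setminus U^+$ has complex codimension at least
three.
\end{example}

\section{Classes with many nontrivalent vertices}\label{sec:many}

\begin{thmtwo}
For every finite set $Q$ and every $\rho:Q\to\Z_{\geq0}$, we have in
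$H^*(\Cc[Q])$
\[
\prod_{u\in Q}2^{\rho(u)+1}(2\rho(u)+1)!!\;\psi_u^{\rho(u)+1}
=\sum_M\Big(\prod_{\mu\in M}
\frac{(2\rho_\mu+2|\mu|-1)!!}{(2\rho_\mu+1)!!}\Big)W^{rt}_{M,\rho},
\]
where $M$ runs over the partitions of $Q$.
\end{thmtwo}

\begin{strategy}
The right side is $\beta^*Z(y)$ for
\begin{equation}\label{eq:y}
y=y_Q=x+\sum_{\emptyset\neq\mu\subset Q}c_\mu\,\e_\mu\,x^{2\rho_\mu+1}.
\end{equation}
We add the points of $Q$ one at a time, and show that $Z(y)$ obeys the same
recursion as $\Psi_Q$ does in Lemma \ref{lem:psi}. All we need to know
about the numbers $c_\mu$ is contained in the next lemma.
\end{strategy}

\begin{lemma}\label{lem:lagrange}
The polynomial \eqref{eq:y} satisfies
\begin{align}
x^2D_uy&=\e_u\,y^{2\rho(u)+2}\,\dot y\qquad(u\in Q),\label{eq:Du}\\
y^2\dot y&=x^2\dot y+2\sum_{u\in Q}x^2D_uy.\label{eq:start}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi(t)=\sum_u\e_u(2t)^{\rho(u)+1}$, and let $T$ solve $T=t+\Phi(T)$.
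Lagrange's formula \cite[\S7.32]{WW}, a finite sum here because $\Phi$ is
nilpotent, states that
\[
F(T)=F(t)+\sum_{h\geq1}\Big(\frac d{dt}\Big)^{h-1}
\Big(\frac{\Phi(t)^h}{h!}\,F'(t)\Big).
\]
Take $t=x^2/2$ with $x>0$, and $F(t)=\sqrt{2t}=x$. The term of index $h$ is
\[
\sum_{|\mu|=h}\e_\mu\Big(\frac1x\frac d{dx}\Big)^{h-1}x^{2\rho_\mu+2h-1}
=\sum_{|\mu|=h}c_\mu\,\e_\mu\,x^{2\rho_\mu+1}.
\]
Hence $y=\sqrt{2T}$, which means that
\begin{equation}\label{eq:curve}
x^2=y^2-2\sum_{u\in Q}\e_u\,y^{2\rho(u)+2}.
\end{equation}
Let $H$ be the derivative of the right side with respect to $y$. Applying
the two derivations to \eqref{eq:curve} gives $H\dot y=2x^2$ and
$HD_uy=2\e_uy^{2\rho(u)+2}$. Multiplying the second equation by $\dot y/2$
yields \eqref{eq:Du}. Multiplying \eqref{eq:curve} by $\dot y$ then yields
\eqref{eq:start}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For $Q=\emptyset$ both sides are the fundamental class. Assume the theorem
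for $Q$, put $y=y_Q$, and add a point $q$ with $\rho(q)=r$. Since
$\e_q^2=0$, equation \eqref{eq:Du} for $Q\cup\{q\}$ and $u=q$ reads
$x^2D_q\,y_{Q\cup\{q\}}=\e_q\,y^{2r+2}\dot y$. The left side lists the
weights of the vertex that carries $q$, so
\[
Z(y_{Q\cup\{q\}})=\la y^{2r+2}\dot y\ra .
\]
By \eqref{eq:start} and Lemma \ref{lem:zeros},
\[
\la y^2\dot y\ra=2\Big(K_q+\sum_{u\in Q}\Delta_{uq}\Big)\cdot\pi^*Z(y).
\]
By Proposition \ref{prop:main} with $f=y^{2i+1}$,
\[
\la y^{2i+2}\dot y\ra=2(2i+1)\,K_q\cdot\la y^{2i}\dot y\ra\qquad(i\geq1).
\]
These three equations give
\[
Z(y_{Q\cup\{q\}})=A_r\,K_q^{\,r}\Big(K_q+\sum_{u\in Q}\Delta_{uq}\Big)
\cdot\pi^*Z(y_Q).
\]
Apply $\beta^*$. The inductive hypothesis and Lemma \ref{lem:psi} turn this
into the theorem for $Q\cup\{q\}$.
\end{proof}

The consequences are drawn as in \cite{M1}. Let $Q=Q'\sqcup Q''$, and let
$M$ be a partition of $Q$ in which no block contains two points of $Q'$.
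Let $W'_{M,\rho}$ be the cycle on $\M_{g,P\cup Q'}$ of graphs with the same
valences and the same $Q'$-labels as in $W_{M,\rho}$. Let $d_M$ be the
number of ways to restore the labels in $Q''$. Explicitly, suppose that the
graphs of $W_{M,\rho}$ have $v_i$ vertices of valence $2i+3$ with no label
in $Q'$, and $v$ vertices with no label at all. Then
$d_M=(\prod_{i\geq0}v_i!)/v!$, and $d_M=0$ if there are no such graphs.

\begin{corollary}\label{cor:push}
On $\M_{g,P\cup Q'}$, with $M$ running over these partitions,
\[
\Big(\prod_{u\in Q}A_{\rho(u)}\Big)\prod_{u\in Q'}\psi_u^{\rho(u)+1}
\sum_{\sigma\in\mathfrak S_{Q''}}\kappa_\sigma
=\sum_Mc_M\,d_M\,W'_{M,\rho}.
\]
\end{corollary}

\begin{proof}
Over the open set $\M_{g,P\cup Q'}\subset\Cc^{Q'}$, the map $\pi_{Q''}$ is
$\beta$ followed by the projection $\Cc^Q\to\Cc^{Q'}$. Push Theorem 2
forward, using \eqref{eq:faber} and $\beta_*\beta^*=\mathrm{id}$. The
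projection sends $W_{M,\rho}$ to $d_MW'_{M,\rho}$ if $M$ separates $Q'$,
and into a diagonal otherwise.
\end{proof}

\begin{corollary}
For every $m_*$ there is a polynomial $f_{m_*}$, independent of $g$ and
$P$, such that $W_{m_*}=f_{m_*}(\kappa_1,\kappa_2,\dots)$ on $\M_{g,P}$.
It has the form
\[
f_{m_*}(\kappa)=\prod_{i\geq1}\frac{(A_i\kappa_i)^{m_i}}{m_i!}
+(\text{terms with fewer factors}).
\]
\end{corollary}

\begin{proof}
In Corollary \ref{cor:push} take $Q'=\emptyset$, and let $\rho$ be positive
and take the value $i$ exactly $m_i$ times. Then $v=v_0$, so
$d_M=\prod_{i\geq1}v_i!$ depends only on $M$ and $\rho$. The discrete
partition contributes $(\prod m_i!)\,W_{m_*}$, and every other partition
contributes a cycle with fewer nontrivalent vertices. On the left, only
$\sigma=\mathrm{id}$ gives $|Q|$ factors. Induction on $|Q|$ finishes the
proof.
\end{proof}

\begin{example}
For two vertices of valences $2a+3$ and $2b+3$, with $a,b\geq1$, the
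recursion gives
\[
2^{\delta_{a,b}}\,W_{2a+3,2b+3}
=A_aA_b(\kappa_a\kappa_b+\kappa_{a+b})-(2a+2b+3)A_{a+b}\,\kappa_{a+b}.
\]
\end{example}

\end{document}
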